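\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\numberwithin{equation}{section}

\title[Generic nefness of the tautological class]{On the generic nefness of the tautological class of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring and Peternell conjectured that the tautological class on the projectivized tangent bundle of a simply connected projective manifold with trivial canonical bundle is never generically nef. We disprove this in every dimension $n\ge 2$, and we prove it for hypersurfaces in projective space.
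\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the positivity of the tangent bundle of a complex projective manifold $M$ with trivial canonical bundle. We write $n\ge2$ for the dimension of $M$, $\PP(T_M)$ for the bundle of one-dimensional quotients of $T_M$, and $\zeta_M=c_1(\OO_{\PP(T_M)}(1))$ for the tautological class.

\begin{dfn}
A divisor class $\xi$ on a projective manifold of dimension $r$ is {\bf generically nef} if
\[
\xi\cdot H_1\cdots H_{r-1}\ge 0
\]
for all ample divisors $H_1,\dots,H_{r-1}$.
\end{dfn}

Pseudoeffective classes are generically nef. By Boucksom, Demailly, P\u aun and Peternell \cite{BDPP}, a class is pseudoeffective exactly when its pull-back to every smooth projective modification is generically nef.

If $M$ is simply connected, then $\zeta_M$ is not pseudoeffective. This is due to Nakayama \cite{Nakayama} for K3 surfaces, see also \cite{BDPP}, and to H\"oring and Peternell \cite[Theorem 1.6]{HP19} in general. Hence $\zeta_M$ has negative degree on a complete intersection curve in some modification of $\PP(T_M)$. In \cite[Conjecture 1.15]{HP21}, H\"oring and Peternell predicted that no modification is needed.

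\begin{conj}[H\"oring--Peternell]\label{C:HP}
Let $M$ be a simply connected projective manifold with $K_M\simeq\OO_M$. Then $\zeta_M$ is not generically nef.
\end{conj}

The conjecture comes from their algebraic approach to the question, raised by Greb and Wong \cite{GW}, of when a canonical extension of $M$ is Stein; see Remark \ref{R:Stein}. In \cite{HP21} this approach is carried out for K3 surfaces of Picard number one containing a nodal rational curve. The other work closest to ours is that of Gounelas and Ottem \cite{GO} on the nef and pseudoeffective cones of $\PP(T_M)$ for K3 surfaces, including elliptic ones. The method of bounding the nef cone by lifting rational curves to $\PP(T_M)$, which we use throughout, appears there.

\subsection{Complete intersections}
Our first result determines, in each dimension $n\ge 3$, the multidegrees for which all smooth Calabi--Yau complete intersections satisfy the conjecture.

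\begin{THM}\label{THM:CI}
Let $n\ge 2$, and let $d_1,\dots,d_c\ge 2$ be integers with sum $n+c+1$.
\begin{enumerate}
\item If $c=1$, then Conjecture \ref{C:HP} holds for every smooth hypersurface of degree $n+2$ in $\PP^{n+1}$.
\item If $c\ge 2$ and $n\ge 3$, then there is a smooth complete intersection $M\subset\PP^{n+c}$ of multidegree $(d_1,\dots,d_c)$ such that $\zeta_M$ is generically nef.
\end{enumerate}
\end{THM}

The manifolds in Item (2) are simply connected and have Picard number one. They are the complete intersections containing a line with normal bundle $\OO(1)^{\oplus(n-2)}\oplus\OO(-n)$.

\subsection{Symplectic manifolds}
The conjecture also fails for surfaces, and for irreducible symplectic fourfolds. Below, $U$ denotes the hyperbolic plane.

\begin{THM}\label{THM:K3}
Let $S$ be a projective K3 surface with $\NS(S)\simeq U\oplus\langle-2\rangle$, and let $M$ be either $S$ or its Hilbert square $S^{[2]}$. Then $\zeta_M$ is generically nef.
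\end{THM}

Such surfaces exist, because every even lattice of signature $(1,\rho-1)$ with $\rho\le 10$ is the N\'eron--Severi lattice of a projective K3 surface \cite[Corollary 2.9]{Morrison}. So Conjecture \ref{C:HP} is false in every dimension $n\ge2$.

\subsection{General members}
The counterexamples above are built by specializing inside a deformation class. Our last result shows that a genericity assumption does not repair the conjecture.

\begin{THM}\label{THM:open}
There is a simply connected projective threefold with trivial canonical bundle such that $\zeta_M$ is generically nef for every sufficiently small deformation $M$ of it.
\end{THM}

Here we use the threefolds fibered in abelian surfaces discovered by Gross and Popescu \cite{GPo}.

\section{Ample classes on the projectivized tangent bundle}

We collect here the two standard facts on which all the proofs rest; see \cite[Chapters 6 and 8]{Laz} for background. Let $\pi:\PP(T_M)\to M$ be the projection. We write $\zeta=\zeta_M$ and omit $\pi^*$ from the notation.

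\subsection{Admissible classes}
Call a class $\omega\in N^1(M)_{\mathbb R}$ {\bf admissible} if $\zeta+\omega$ is nef. An ample class on $\PP(T_M)$ has positive degree on the lines in the fibers of $\pi$, so it is a positive multiple of $\zeta+\omega$ for some admissible $\omega$. Conversely, nef classes are limits of ample rational classes. Since $\dim\PP(T_M)=2n-1$, the class $\zeta$ is generically nef if and only if
\begin{equation}\label{E:Phi}
\Phi(\omega_1,\dots,\omega_{2n-2}):=\zeta\cdot\prod_{i=1}^{2n-2}(\zeta+\omega_i)
\end{equation}
is non-negative for all admissible $\omega_1,\dots,\omega_{2n-2}$.

\begin{lemma}\label{L:curve}
Let $C\subset M$ be a smooth curve such that $T_M|_C$ has a quotient line bundle of degree $-k$. Then $\omega\cdot C\ge k$ for every admissible class $\omega$.
\end{lemma}
\begin{proof}
The quotient defines a section $\widetilde C$ of $\pi$ over $C$ with $\zeta\cdot\widetilde C=-k$. Therefore $0\le(\zeta+\omega)\cdot\widetilde C=\omega\cdot C-k$.
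\end{proof}

In particular, the lemma applies to quotients of the normal bundle $N_{C/M}$.

\subsection{Intersection numbers}
The Segre classes $s_j=\pi_*\zeta^{n-1+j}$ satisfy $\sum_j s_j=c(\Omega^1_M)^{-1}$. As $c_1(M)=0$, the first ones are
\[
s_0=1,\quad s_1=0,\quad s_2=-c_2,\quad s_3=c_3,\quad s_4=c_2^2-c_4,
\]
where $c_j=c_j(T_M)$. Expanding the product (\ref{E:Phi}) and pushing it forward to $M$, we get
\begin{equation}\label{E:Segre}
\Phi(\omega_1,\dots,\omega_{2n-2})=\sum_{j=0}^n s_j\cdot\sigma_{n-j}(\omega_1,\dots,\omega_{2n-2}),
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric polynomial.

\section{Calabi--Yau complete intersections}

In this section we prove Theorem \ref{THM:CI}. Let $M\subset\PP^{n+c}$ be a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ as in that statement, and let $h$ be the hyperplane class. Set
\[
d=d_1\cdots d_c=h^n,\qquad m=n+1,\qquad e_i=d_i-1 .
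\]
The $e_i$ are positive integers with $e_1+\dots+e_c=m$. We write $[u^k]F$ for the coefficient of $u^k$ in a power series $F$.

\subsection{The nef threshold}
We first show that $nh$ is always admissible, and that for suitable $M$ no smaller multiple of $h$ is.

\begin{lemma}\label{L:nef}
The class $\eta=\zeta+nh$ is nef.
\end{lemma}
\begin{proof}
The Koszul complex exhibits $\Omega^{n-1}_{\PP^{n+c}}(n)$ as a quotient of a trivial bundle. Hence $\Omega^{n-1}_M(n)$ is globally generated. Since $K_M$ is trivial, this bundle is isomorphic to $T_M(n)$.
\end{proof}

\begin{lemma}\label{L:line}
For each multidegree as above, there is a smooth complete intersection $M$ containing a line $\ell$ with
\[
N_{\ell/M}\simeq\OO_\ell(1)^{\oplus(n-2)}\oplus\OO_\ell(-n).
\]
\end{lemma}
\begin{proof}
Take homogeneous coordinates $x_0,x_1,y_1,\dots,y_{n+c-1}$, and let $\ell$ be the line with ideal $I=(y_1,\dots,y_{n+c-1})$. Let $M$ be defined by
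\[
F_i=x_0^{e_i}y_i-x_1^{e_i}y_{i+1}+R_i,\qquad i=1,\dots,c,
\]
where $R_i$ is a general form of degree $d_i$ in $I^2$. Then $F_i$ is a general member of the linear system spanned by $x_0^{e_i}y_i-x_1^{e_i}y_{i+1}$ and the degree $d_i$ part of $I^2$. Since $d_i\ge2$, this system has no base points outside $\ell$. By Bertini's theorem, $M$ is smooth of dimension $n$ outside $\ell$.

Along $\ell$, the Jacobian matrix $(\partial F_i/\partial y_j)$ defines a morphism
\[
\OO_\ell(1)^{\oplus(n+c-1)}\longrightarrow\bigoplus_{i=1}^c\OO_\ell(d_i).
\]
Its first $c+1$ columns form a bidiagonal matrix having $x_0^{m}$ and $\pm x_1^{m}$ among its maximal minors, and its last $n-2$ columns vanish. The morphism is therefore surjective. So $M$ is smooth along $\ell$, and $N_{\ell/M}$ is the kernel. This kernel is the direct sum of $\OO_\ell(1)^{\oplus(n-2)}$ and a line bundle of degree $c+1-\sum d_i=-n$.
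\end{proof}

\subsection{A generating polynomial}
For $0\le k\le n$, put
\[
I_k=\zeta\cdot\eta^{\,n-2+k}\cdot h^{\,n-k},\qquad G_k(u)=(1+mu)^{n-2+k}(1+u)^2 .
\]

\begin{lemma}\label{L:formula}
We have $I_k=d\cdot[u^k]\,G_k(u)\prod_{i=1}^c(1-e_iu)$.
\end{lemma}
\begin{proof}
The Euler and conormal sequences give
\[
\sum_j s_j=\frac{\prod_i(1-d_ih)}{(1-h)^{n+c+1}} .
\]
Expanding the power of $\eta=\zeta+nh$, we obtain
\begin{align*}
I_k&=\sum_{j=0}^k\binom{n-2+k}{k-j}n^{k-j}\,s_j\cdot h^{n-j}\\
&=d\cdot\operatorname{Res}_{x=0}\frac{(1+nx)^{n-2+k}\prod_i(1-d_ix)}{(1-x)^{n+c+1}}\,\frac{\mathrm dx}{x^{k+1}} .
\end{align*}
Now substitute $x=u/(1+u)$. Then
\[
1+nx=\frac{1+mu}{1+u},\qquad 1-d_ix=\frac{1-e_iu}{1+u},\qquad 1-x=\frac1{1+u},
\]
and $x^{-k-1}\mathrm dx=(1+u)^{k-1}u^{-k-1}\mathrm du$. The total exponent of $1+u$ is
\[
-(n-2+k)-c+(n+c+1)+(k-1)=2,
\]
which gives the formula.
\end{proof}

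\subsection{Signs}
We compare different multidegrees by means of the identity
\begin{equation}\label{E:merge}
(1-au)(1-bu)=\bigl(1-(a+b)u\bigr)+ab\,u^2 .
\end{equation}

\begin{lemma}\label{L:low}
Let $0\le k\le n$, and let $a_1,\dots,a_r$ be non-negative real numbers with sum at most $m$. Then
\[
[u^j]\,G_k(u)\prod_{i=1}^r(1-a_iu)\ge0\qquad\text{for all } j\le\min(k,n-1).
\]
\end{lemma}
\begin{proof}
We argue by induction on $r$, the case $r=0$ being clear. Set $N=n-2+k$. For $0\le j\le\min(k,n-1)$ we have $2j\le N+1$, hence $\binom Nj\ge\binom N{j-1}$, and so
\[
[u^j]\,(1+mu)^N(1-a_1u)=m^{j-1}\left(m\binom Nj-a_1\binom N{j-1}\right)\ge0 .
\]
Multiplication by $(1+u)^2$ keeps the coefficients in this range non-negative. This settles the case $r=1$.

For $r\ge2$, apply (\ref{E:merge}) to the last two factors. The polynomial becomes the sum of a polynomial of the same kind with $r-1$ factors and of $a_{r-1}a_ru^2$ times one with $r-2$ factors. The induction hypothesis applies to both.
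\end{proof}

\begin{prop}\label{P:signs}
The numbers $I_0,\dots,I_{n-1}$ are non-negative. Moreover, with $p=\binom{2n-2}{n-2}m^{n-2}$, the following hold.
\begin{enumerate}
\item If $c=1$, then $I_n=-dp\,(m^2-3)/m<0$.
\item If $c\ge2$, then $I_n\ge dp\,(n-1)(n-2)/m^2$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion follows from Lemmas \ref{L:formula} and \ref{L:low}. To study $I_n$, define
\[
J(a_1,\dots,a_r)=[u^n]\,G_n(u)\prod_{i=1}^r(1-a_iu),
\]
so that $I_n=d\cdot J(e_1,\dots,e_c)$. Let $p_j=[u^j](1+mu)^{2n-2}$. Then
\[
p_n=m^2p,\qquad p_{n-1}=\frac{mn}{n-1}\,p,\qquad p_{n-2}=p,\qquad p_{n-3}=\frac{n-2}{m^2}\,p .
\]
Using $m-2=n-1$, we find
\begin{align*}
J(m)&=(p_n-mp_{n-1})+2(p_{n-1}-mp_{n-2})+(p_{n-2}-mp_{n-3})\\
&=p\left(-\frac{m^2}{n-1}+\frac{2m}{n-1}+\frac3m\right)=p\left(-m+\frac3m\right).
\end{align*}
This proves Item (1).

Suppose now that $c\ge2$. By (\ref{E:merge}) and by Lemma \ref{L:low} with $k=n$ and $j=n-2$, replacing two of the $e_i$ by their sum does not increase $J$. Hence
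\[
J(e_1,\dots,e_c)\ge J(e_1,m-e_1)=J(m)+e_1(m-e_1)\,[u^{n-2}]G_n .
\]
Since $1\le e_1\le m-1$, we have $e_1(m-e_1)\ge n$. Also $[u^{n-2}]G_n\ge p_{n-2}+2p_{n-3}$. Therefore
\[
J(e_1,\dots,e_c)\ge p\left(-m+\frac3m+n+\frac{2n(n-2)}{m^2}\right)=p\,\frac{(n-1)(n-2)}{m^2},
\]
which is Item (2).
\end{proof}

\subsection{Proof of Theorem \ref{THM:CI}}
If $c=1$, then $nh$ is admissible by Lemma \ref{L:nef}, and $\Phi(nh,\dots,nh)=I_n<0$ by Proposition \ref{P:signs}. So $\zeta$ is not generically nef.

Let now $c\ge2$ and $n\ge3$, and let $M$ be any smooth complete intersection containing a line $\ell$ as in Lemma \ref{L:line}. By adjunction and the Lefschetz theorems, $K_M$ is trivial, $M$ is simply connected and $\Pic(M)=\mathbb Zh$. Lemma \ref{L:curve}, applied to the quotient $\OO_\ell(-n)$ of $N_{\ell/M}$, shows that every admissible class has the form $(n+b)h$ with $b\ge0$. For $\omega_i=(n+b_i)h$, the vanishing of $h^{n+1}$ gives
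\[
\Phi(\omega_1,\dots,\omega_{2n-2})=\zeta\cdot\prod_{i=1}^{2n-2}(\eta+b_ih)=\sum_{k=0}^n\sigma_{n-k}(b_1,\dots,b_{2n-2})\,I_k .
\]
By Proposition \ref{P:signs}, this is at least $I_n$, and $I_n>0$. Thus $\zeta$ is generically nef. \qed

\begin{remark}\label{R:table}
For threefolds, (\ref{E:Segre}) gives $I_3=c_3-12\,c_2\cdot h+108\,h^3$. This allows a direct check of Proposition \ref{P:signs} against the familiar invariants.
\[
\begin{array}{c|rrrrr}
\text{multidegree}&(5)&(2,4)&(3,3)&(2,2,3)&(2,2,2,2)\\ \hline
h^3&5&8&9&12&16\\
c_2\cdot h&50&56&54&60&64\\
c_3&-200&-176&-144&-144&-128\\ \hline
I_3&-260&16&180&432&832
\end{array}
\]
\end{remark}

\section{K3 surfaces and their Hilbert squares}

We turn to Theorem \ref{THM:K3}. Throughout this section, $S$ is a projective K3 surface with $\NS(S)\simeq U\oplus\langle-2\rangle$.

\subsection{Three rational curves}
A decomposition $\NS(S)\simeq U\oplus W$ yields an elliptic fibration with a section such that the fiber components disjoint from the section span a lattice isomorphic to the root sublattice of $W$; see \cite[Chapters 11 and 14]{Huy}. In our case there is a section $C_0$ and a reducible fiber $C_1+C_2$ of type $I_2$ or $III$, where $C_1$ is the component that meets $C_0$. These three curves are smooth and rational.

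\begin{lemma}\label{L:Gram}
Let $\alpha,\alpha'\in N^1(S)_{\mathbb R}$ and $t,t'\ge0$. If $\alpha\cdot C_i\ge t$ and $\alpha'\cdot C_i\ge t'$ for $i=0,1,2$, then $\alpha\cdot\alpha'\ge\frac{23}2\,tt'$.
\end{lemma}
\begin{proof}
The intersection matrix of $C_0,C_1,C_2$ and its inverse are
\[
Q=\begin{pmatrix}-2&1&0\\1&-2&2\\0&2&-2\end{pmatrix},\qquad
Q^{-1}=\begin{pmatrix}0&1&1\\1&2&2\\1&2&3/2\end{pmatrix}.
\]
In particular the curves form a basis of $N^1(S)_{\mathbb R}$, and
\[
\alpha\cdot\alpha'=\sum_{i,j}(Q^{-1})_{ij}\,(\alpha\cdot C_i)(\alpha'\cdot C_j).
\]
The entries of $Q^{-1}$ are non-negative and add up to $23/2$.
\end{proof}

\subsection{Intersection theory of the Hilbert square}
We need the following facts; see \cite{Beauville} and \cite{OGrady}. There is a decomposition $\NS(S^{[2]})=\NS(S)\oplus\mathbb Z\delta$, where $2\delta$ is the class of the divisor of non-reduced subschemes. It is orthogonal for the Beauville--Bogomolov form $q$, which extends the intersection form of $S$ and satisfies $q(\delta,\delta)=-2$. The odd Chern classes vanish, $c_2^2=828$ and $c_4=324$. Finally, for divisor classes $\omega_i$ with $q_{ij}=q(\omega_i,\omega_j)$, one has
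\begin{equation}\label{E:Fujiki}
\omega_1\omega_2\omega_3\omega_4=q_{12}q_{34}+q_{13}q_{24}+q_{14}q_{23},\qquad c_2\cdot\omega_1\omega_2=30\,q_{12}.
\end{equation}

\subsection{Proof of Theorem \ref{THM:K3}}
In both cases the symplectic form identifies $T_M$ with $\Omega^1_M$. So for every smooth rational curve $C\subset M$, the bundle $T_M|_C$ surjects onto $\Omega^1_C\simeq\OO(-2)$. By Lemma \ref{L:curve},
\begin{equation}\label{E:two}
\omega\cdot C\ge2\qquad\text{for every admissible }\omega .
\end{equation}

Let $M=S$, and let $\omega_1,\omega_2$ be admissible. Then $\omega_1\cdot\omega_2\ge46$ by (\ref{E:two}) and Lemma \ref{L:Gram}. Formula (\ref{E:Segre}) gives
\[
\Phi(\omega_1,\omega_2)=\omega_1\cdot\omega_2-24\ge22 .
\]

Let now $M=S^{[2]}$, and let $\omega=\alpha-b\delta$ be admissible, with $\alpha\in N^1(S)_{\mathbb R}$. On a non-trivial fiber of the Hilbert--Chow morphism, $\omega$ has degree $b$. On a line in the plane $C_i^{[2]}\simeq\PP^2$, it has degree $\alpha\cdot C_i-b$. By (\ref{E:two}), we have $b\ge2$ and $\alpha\cdot C_i\ge b+2$ for $i=0,1,2$. If $\omega'=\alpha'-b'\delta$ is a second admissible class, Lemma \ref{L:Gram} yields
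\[
q(\omega,\omega')=\alpha\cdot\alpha'-2bb'\ge\tfrac{23}2(b+2)(b'+2)-2bb'>10 .
\]

Take admissible classes $\omega_1,\dots,\omega_6$. Each pair $\{i,j\}\subset\{1,\dots,6\}$ is disjoint from exactly six pairs $\{k,l\}$. Hence (\ref{E:Fujiki}) gives
\[
\sigma_4(\omega_1,\dots,\omega_6)=\frac12\sum_{\{i,j\}}q_{ij}\sum_{\{k,l\}\cap\{i,j\}=\emptyset}q_{kl}\ \ge\ 30\sum_{\{i,j\}}q_{ij}=c_2\cdot\sigma_2(\omega_1,\dots,\omega_6).
\]
By (\ref{E:Segre}), we conclude that
\[
\Phi(\omega_1,\dots,\omega_6)=\sigma_4-c_2\cdot\sigma_2+c_2^2-c_4\ge504 .
\]
So $\zeta$ is generically nef in both cases. \qed

\section{An open set of counterexamples}

It remains to prove Theorem \ref{THM:open}. We use threefolds in which the curves that bound the nef cone are present on the general member.

\subsection{The threefolds of Gross and Popescu}
The following statement gathers results of \cite[Section 6]{GPo} and \cite{GPa}; see also the summary in \cite{Schnell}.

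\begin{thm}[Gross--Popescu, Gross--Pavanelli]\label{T:GP}
There is a smooth projective family $(V_y)_{y\in B}$ of simply connected threefolds with trivial canonical bundle, over a smooth irreducible variety $B$, with the following properties.
\begin{enumerate}
\item Each $V_y$ is a small resolution of a complete intersection $\overline V_y\subset\PP^7$ of four quadrics with $64$ ordinary double points, and $h^{1,1}(V_y)=h^{2,1}(V_y)=2$.
\item There is a fibration $V_y\to\PP^1$ whose general fiber is a $(1,8)$-polarized abelian surface. It has singular fibers that are elliptic translation scrolls. In particular, such a fiber is swept out by a one-parameter family of curves mapping isomorphically to lines of $\PP^7$.
\item A general $(1,8)$-polarized abelian surface is a fiber of some $V_y$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{THM:open}}
Let $M=V_y$. Denote by $H$ the pull-back of the hyperplane class and by $A$ the class of a fiber. These classes are nef and form a basis of $N^1(M)_{\mathbb R}$. We have $H^3=16$ and $c_3=2(h^{1,1}-h^{2,1})=0$. The restriction of $T_M$ to a smooth fiber is an extension of trivial bundles, so $c_2\cdot A=0$. Since $\overline V_y$ has rational singularities, the Riemann--Roch theorem gives
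\[
8=\chi(\overline V_y,\OO(1))=\chi(M,H)=\frac{H^3}6+\frac{c_2\cdot H}{12},
\]
and hence $c_2\cdot H=64$.

Let $\omega=aH+bA$ be admissible. An exceptional curve $e$ of the resolution has normal bundle $\OO(-1)^{\oplus2}$ and satisfies $H\cdot e=0$ and $A\cdot e\ge0$. So $b>0$ by Lemma \ref{L:curve}.

Next, let $\ell$ be a general line in a translation scroll, so that $H\cdot\ell=1$ and $A\cdot\ell=0$. Its normal bundle has degree $-2$, and it has a non-zero section because $\ell$ moves. Thus $N_{\ell/M}\simeq\OO(k)\oplus\OO(-2-k)$ with $k\ge0$, and Lemma \ref{L:curve} gives $a\ge2$.

Now take four admissible classes $\omega_i=a_iH+b_iA$, indexed by $i\in\mathbb Z/4\mathbb Z$. Since $H$ and $A$ are nef,
\[
\omega_i\,\omega_{i+1}\,\omega_{i+2}\ge16\,a_ia_{i+1}a_{i+2}\ge64\,a_i=c_2\cdot\omega_i .
\]
The four triples $\{i,i+1,i+2\}$ are all the three-element subsets of the index set. By (\ref{E:Segre}),
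\[
\Phi(\omega_1,\dots,\omega_4)=c_3+\sum_i\bigl(\omega_i\,\omega_{i+1}\,\omega_{i+2}-c_2\cdot\omega_i\bigr)\ge0 .
\]
So $\zeta_{V_y}$ is generically nef for every $y\in B$.

Finally, we check that the family is complete at a general point. The moduli space of $(1,8)$-polarized abelian surfaces has dimension three, while the abelian fibers of a single threefold account for at most one dimension. By Item (3) of Theorem \ref{T:GP}, the family therefore has at least two moduli. In other words, its Kodaira--Spencer map has rank at least two at a general point $y$. Since $h^1(T_{V_y})=h^{2,1}(V_y)=2$, this map is surjective. By the completeness theorem of Kodaira and Spencer, every sufficiently small deformation of such a $V_y$ is again a member of the family. \qed

\begin{remark}\label{R:Stein}
A K\"ahler class on $M$ defines an extension $0\to\OO_M\to\mathcal E\to T_M\to0$. The associated canonical extension is $Z_M=\PP(\mathcal E)\setminus\PP(T_M)$, and the boundary divisor has normal class $\zeta_M$. As observed in \cite{HP21}, $Z_M$ cannot be Stein if the boundary cuts a curve of negative self-intersection on a general complete intersection surface in $\PP(\mathcal E)$. For our counterexamples there is no such surface, although $Z_M$ is not Stein by \cite[Corollary 1.7]{HP21} and \cite[Theorem 1.6]{HP19}.
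\end{remark}

\subsection{Very general complete intersections}
The threefolds of Theorem \ref{THM:open} have Picard number two, and our counterexamples of Picard number one contain a special line. This leaves a weaker form of the conjecture undecided.

\begin{question}
Does Conjecture \ref{C:HP} hold for a very general Calabi--Yau complete intersection of dimension at least three and codimension at least two?
\end{question}

For a smooth intersection $M$ of four quadrics in $\PP^7$, let $a$ be the smallest real number such that $ah$ is admissible. Then $0\le a\le3$, and (\ref{E:Segre}) gives
\[
\zeta\cdot(\zeta+ah)^4=64(a^3-4a-2),\qquad \zeta\cdot(\zeta+ah)^3\cdot h=16(3a^2-4).
\]
Expanding $\Phi$ as in the proof of Theorem \ref{THM:CI}, we see that $M$ satisfies the conjecture exactly when $a$ is smaller than the positive root $2.214\ldots$ of $x^3-4x-2$.

\end{document}
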